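\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Fp{{\mathbb F_p}}
\def\Ql{{\Q_\ell}}
\def\Qbar{{\overline{\Q}}}
\def\Qab{{\Q^{\mathrm{ab}}}}
\def\G{{\Gamma}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\M{{\mathcal M}}
\def\h{{\mathfrak h}}
\def\ee{{\mathbf e}}
\def\edual{{\check{\ee}}}
\def\Tdual{{\check T}}
\def\blambda{{\boldsymbol\lambda}}
\def\SL{{\mathrm{SL}}}
\def\DR{{\mathrm{DR}}}
\def\et{{\mathrm{\acute{e}t}}}
\def\op{{\mathrm{op}}}
\def\Cl{{\mathscr{C}\!\ell}}
\def\bs{\backslash}
\def\bbs{{\bs\negthickspace\bs}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
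\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hecke Actions on Class Functions]{Hecke Actions on Class Functions via Induction and Adams Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hain's theorem that Hecke correspondences act on the class functions of the relative completion of $\SL_2(\Z)$, compatibly with the de~Rham structure, the mixed Hodge structure and the Galois action. M\"obius inversion writes the $p$th Hecke operator in terms of Hopf algebra operations, a trace, and one further endomorphism of the coordinate ring. That endomorphism comes from the isogeny $q\mapsto q^p$ of the Tate curve, which does not move the tangential base point.
\end{abstract}

\maketitle
\tableofcontents

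\section{Introduction}

In this note we reprove the main result of Hain's paper \cite{hain:hecke} by reducing it to Frobenius induction. The result is a response to a question of Manin \cite[\S3.3]{manin}, who asked for Hecke operators on iterated Shimura integrals. Hain constructs them on the conjugation-invariant ones. (Another construction, in weight 2, was proposed by Ichikawa \cite{ichikawa}.)

Set $\G=\SL_2(\Z)$ and write $\blambda(\G)$ for its set of conjugacy classes. By lifting loops along Hecke correspondences, Hain defines endomorphisms $T_N$ ($N\ge1$) and $\ee_p$ ($p$ prime) of $\Z\blambda(\G)$. They are recalled in Section~\ref{sec:loops}. Let $\cG$ be the completion of $\G$ relative to $\SL_2\times\SL_2(\widehat\Z)$. Its ring of class functions $\Cl(\cG)$ has a Betti realization $\Cl(\cG^B)$, a $\Qab$-de~Rham realization $\Cl(\cG^\DR)$ and $\ell$-adic realizations $\Cl(\cG^\et_\ell)$.

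\begin{bigtheorem}[{Hain \cite[Thm.~6]{hain:hecke}}]
\label{thm:main}
There are unique endomorphisms $\Tdual_N$ and $\edual_p$ of $\Cl(\cG^B)$ with
$$
(\Tdual_NF)(\alpha)=F(T_N\alpha)\quad\text{and}\quad(\edual_pF)(\alpha)=F(\ee_p\alpha)
$$
for all $\alpha\in\blambda(\G)$. They are morphisms of mixed Hodge structure. Under the comparison isomorphisms, they preserve $\Cl(\cG^\DR)$ and commute with the action of $\Gal(\Qbar/\Q)$ on each $\Cl(\cG^\et_\ell)$. If $\gcd(M,N)=1$, then $\Tdual_M\Tdual_N=\Tdual_{MN}=\Tdual_N\Tdual_M$, and if $n\ge1$, then
$$
\Tdual_p\circ\Tdual_{p^n}=\Tdual_{p^{n+1}}+\edual_p\circ\Tdual_{p^{n-1}}.
$$
\end{bigtheorem}

\subsection{A formula for the dual operators}

The element $T_p\alpha$ is a sum over all orbits of $\alpha$ on the index $p$ sublattices of $\Z^2$. It is easier to sum over fixed points. When $\alpha$ preserves a finite index sublattice $\Lambda$, write $\alpha|\Lambda\in\blambda(\G)$ for the class of its matrix in a positively oriented basis of $\Lambda$. For a class function $F$ on $\G$, put
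$$
(t_pF)(\alpha)=\sum_{\substack{[\Z^2:\Lambda]=p\\ \alpha\Lambda=\Lambda}}F(\alpha|\Lambda),
\qquad(\psi^kF)(\alpha)=F(\alpha^k).
$$
Let $\chi_p$ be multiplication by $t_p(1)$, which is the permutation character of $\P^1(\Fp)$, and let $\mu$ be the M\"obius function.

\begin{bigtheorem}
\label{thm:formula}
The operators $t_p$, $\chi_p$ and $\psi^k$ preserve $\Cl(\cG^B)$ and respect its Hodge, de~Rham and Galois structures. Summing over pairs of positive integers $j,k$, one has
$$
\Tdual_p=\sum_{jk\le p+1}\frac{\mu(k)}{jk}\,\psi^j\circ t_p\circ\psi^k,
\qquad
\id+\edual_p=\sum_{jk\le p+1}\frac{\mu(k)}{jk}\,\psi^j\circ\chi_p\circ\psi^k.
$$
\end{bigtheorem}

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one. It develops a calculus of unramified correspondences for spaces, profinite groups and schemes \cite[Part~1]{hain:hecke}. It then pushes class functions forward from the completion of $\G_0(p)$ by means of conjugation maps, one for each coset \cite[\S20]{hain:hecke}. Conjugation does not in general respect the Hodge structure of $\cO(\cG)$. This is overcome by splitting the Hodge and weight filtrations and comparing two lifts of each coset. Galois equivariance has a separate proof, which passes through profinite conjugacy classes.

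These steps are not needed here. We use one group and one base point, and we never conjugate by an individual element. Geometry enters only in Proposition~\ref{prop:theta}. The rest is counting and Hopf algebra, and is the same in all realizations.

The ingredients are classical. The operator $t_p$ is an instance of Frobenius induction, whose topological form is the free loop transfer of Lind and Malkiewich \cite[Cor.~9.1]{lind-malkiewich}. The transfer that uses all orbits is due to Hain and, independently, to Reeh, Schlank and Stapleton \cite{rss}. We pass from one to the other by the standard method of counting periodic orbits through fixed points of iterates; see Dold \cite{dold}. The Tate curve is used as in the computation of Hecke operators on $q$-expansions \cite[\S1.11]{katz}. The relations come from the lattice count in \cite[VII, \S5]{serre}, as do Hain's, but we apply it to finite sets instead of moduli spaces.

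\subsection{Overview}

Section~\ref{sec:prelims} recalls $\cG$, its realizations and their comparison isomorphisms. These are needed to state Theorem~\ref{thm:main}, and we take them as given. No result of \cite{hain:hecke} about correspondences, pushforwards or Hecke operators is used. Section~\ref{sec:loops} proves the relations. Section~\ref{sec:theta} constructs an endomorphism of $\cO(\cG)$, from which both theorems are deduced in Section~\ref{sec:hecke}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Systems of realizations}

By a \emph{system} we mean a rational ind mixed Hodge structure (MHS) $M$, together with a $\Qab$-form $M^\DR$ of $M\otimes\C$ and an action of $\Gal(\Qbar/\Q)$ on each $M\otimes\Ql$. A \emph{morphism} is a morphism of ind MHS that preserves the $\Qab$-forms and commutes with the Galois actions. Systems have tensor products and kernels, and finite dimensional systems have duals. All of these are computed on the underlying vector spaces.

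\subsection{The base point}
\label{sec:base}

Let $X$ be the stack $\M_{1,1}$ over $\Q$. The associated orbifold is $\G\bbs\h$, and we identify a local system on it with the left $\G$-module of its sections over $\h$. As in \cite{hain:hecke}, the base point is the tangent vector $\partial/\partial q$ given by the Tate curve $E_q$ over $\Q(\!(q)\!)$. Analytically, $q^r=e^{2\pi ir\tau}$ for $r\in\Q$. We recall what this means \cite[\S15]{deligne}.

Suppose that $V$ is a regular connection on $X_{\Qab}$ with quasi-unipotent monodromy at the cusp. For sufficiently divisible $n$, its pullback to $\Qab(\!(q^{1/n})\!)$ has a unique logarithmic extension with nilpotent residue. The \emph{de~Rham fiber} of $V$ is the fiber of this extension at $0$. Let $L$ be the logarithm of the unipotent part of the monodromy of $\sigma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The comparison isomorphism sends a flat section $v$ to the value at $0$ of $\exp(\tau L)v$.

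The fiber of an admissible variation of MHS is its limit MHS. The Hodge filtration is the fiber at $0$ of the extended Hodge bundles, and the weight filtration is the relative monodromy filtration of $L$.

The \'etale base point is $E_q$ over the Puiseux field $\Omega=\bigcup_n\Qbar(\!(q^{1/n})\!)$. The action of $\Gal(\Qbar/\Q)$ on coefficients defines its action on the profinite completion $\G^\wedge=\pi_1^\et(X_\Qbar,\partial/\partial q)$.

\subsection{The relative completion}
\label{sec:completion}

Let $H$ be the first cohomology of the universal elliptic curve. Call a $\Q$-local system, or a regular connection on $X_\Qab$, \emph{elementary} if it is a finite sum $\bigoplus_mS^mH\otimes U_m$ in which the monodromy of each $U_m$ is trivial on some principal congruence subgroup $\G(N)$. We use three kinds of \emph{objects}:
\begin{itemize}
\item A Betti object is an iterated extension of elementary local systems.
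\item A de~Rham object is a regular connection on $X_\Qab$ that is an iterated extension of elementary ones.
\item A Hodge object is an admissible variation of MHS whose weight graded local systems are elementary.
\end{itemize}
For a vector $v$ and a covector $\lambda$ in the fiber of an object $V$, write $[V;\lambda,v]$ for the function $\gamma\mapsto\lambda(\gamma v)$ on $\G$.

The group $\cG^B$ is the tannakian group of the category of Betti objects. So $\cO:=\cO(\cG^B)$ is the Hopf algebra of functions $\G\to\Q$ formed by their coefficients $[V;\lambda,v]$, and $\cO\otimes\cO$ is an algebra of functions on $\G\times\G$. The other realizations \cite[\S17]{hain:hecke} make $\cO$ a Hopf algebra in the category of systems, as follows.
\begin{enumerate}
\item[(dR)] The $\Qab$-form $\cO(\cG^\DR)$ of $\cO\otimes\C$ consists of the coefficients of de~Rham objects.
\item[(\'et)] Elements of $\cO\otimes\Ql=\cO(\cG^\et_\ell)$ extend to continuous functions on $\G^\wedge$. The Galois group acts on them through its action on $\G^\wedge$.
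\item[(H)] For each Hodge object $V$, the coefficient map $V^\vee\otimes V\to\cO$ is a morphism of MHS. The union of the images of these maps is $\cO$.
\end{enumerate}
The first two are definitions. The third is the usual description of the MHS constructed in \cite{hain:malcev,hain:modular}. Indeed, by \cite[Thms.~8.1 and 8.3]{hain:modular} (see also \cite[\S5]{hain:db}), the fibers of Hodge objects are exactly the finite dimensional $\cO$-comodules in the category of MHS. Each $F\in\cO$ lies in such a subcomodule of $\cO$, and is its coefficient at $F$ and the counit. Remark~\ref{rem:natural} explains how to avoid this theorem.

Write $\Delta$ for the coproduct. The maps
$$
\psi^k:\cO\to\cO\quad\text{and}\quad\kappa:\cO\to\cO\otimes\cO,\qquad(\kappa F)(x,\alpha)=F(x\alpha x^{-1}),
$$
are composites of Hopf algebra operations, and so are morphisms. Hence
$$
\Cl(\cG)=\ker\big(F\mapsto\kappa F-1\otimes F\big)
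$$
is a subsystem of $\cO$ that is preserved by each $\psi^k$. Its realizations are the rings in Theorem~\ref{thm:main}.

\section{The Hecke action on conjugacy classes}
\label{sec:loops}

In this section we recall the definitions of $T_N$ and $\ee_p$ and prove their relations.

The $N$th Hecke correspondence classifies lattices with a sublattice of index $N$. The operator $T_N$ takes a loop to the sum of the components of its pullback along the first projection, and maps these down by the second. Using the first projection twice, with $N=p$, defines $\id+\ee_p$. The components over $\alpha\in\G$ correspond to the orbits of $\alpha$ on the sublattices of $\Z^2$ of the given index. Thus\footnote{Both formulas commute with inversion and with conjugation by $\diag(1,-1)$. So they do not depend on conventions for path multiplication or orientation.}
\begin{equation}
\label{eqn:def}
T_N\alpha=\sum_{\substack{[\Z^2:\Lambda]=N\\ \Lambda\bmod\alpha}}\alpha^{d(\Lambda)}|\Lambda,
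\qquad
(\id+\ee_p)\alpha=\sum_{\substack{[\Z^2:\Lambda]=p\\ \Lambda\bmod\alpha}}\alpha^{d(\Lambda)},
\end{equation}
where $d(\Lambda)$ is the length of the orbit of $\Lambda$.

\begin{proposition}
\label{prop:relations}
If $\gcd(M,N)=1$, then $T_MT_N=T_{MN}$. If $n\ge1$, then $T_{p^n}T_p=T_{p^{n+1}}+T_{p^{n-1}}\ee_p$.
\end{proposition}

\begin{proof}
Fix $\alpha\in\G$. To the orbit of a pair $(\Lambda,\Lambda')$ of sublattices of $\Z^2$, attach the class $\alpha^d|\Lambda'$, where $d$ is the length of that orbit. To give such an orbit is to give the orbit of $\Lambda$, and then the orbit of $\Lambda'$ under $\alpha^{d(\Lambda)}$; the lengths multiply. So, for all $M$ and $N$:
\begin{enumerate}
\item[(a)] $T_MT_N\alpha$ is the sum over orbits of pairs with $[\Z^2:\Lambda]=N$, $\Lambda'\subseteq\Lambda$ and $[\Lambda:\Lambda']=M$;
\item[(b)] $T_M(\id+\ee_p)\alpha$ is the sum over orbits of pairs with $[\Z^2:\Lambda]=p$ and $[\Z^2:\Lambda']=M$.
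\end{enumerate}
When $\gcd(M,N)=1$, each $\Lambda'$ of index $MN$ lies in exactly one $\Lambda$ of index $N$. This gives the first identity.

Now apply (a) to $T_{p^n}T_p$, so that $\Lambda'$ has index $p^{n+1}$ in $\Z^2$. The $\Lambda'$ contained in $p\Z^2$ are $p$ times the lattices of index $p^{n-1}$, and they lie in every $\Lambda$. By (b), they contribute $T_{p^{n-1}}(\id+\ee_p)\alpha$. Every other $\Lambda'$ lies in exactly one $\Lambda$, namely $\Lambda'+p\Z^2$. These contribute $(T_{p^{n+1}}-T_{p^{n-1}})\alpha$. Adding the two contributions gives the second identity.
\end{proof}

\section{An endomorphism of $\cO(\cG)$}
\label{sec:theta}

Fix a prime $p$. The stabilizer in $\G$ of $\Lambda_0=\Z\oplus p\Z$ is $\G_0=\G_0(p)$. It acts on the standard basis of $\Lambda_0$ through
$$
\delta:\G_0\to\G,\qquad\delta(\gamma)=g_p\gamma g_p^{-1},\quad g_p=\diag(p,1).
$$
For any function $F$ on $\G$, let $\theta F$ be $F\circ\delta$ on $\G_0$ and zero elsewhere.

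\begin{proposition}
\label{prop:theta}
The operator $\theta$ preserves $\cO$, and $\theta:\cO\to\cO$ is a morphism of systems.
\end{proposition}

The proof uses the stack $Y=Y_0(p)$ over $\Q$ of elliptic curves $E$ with a subgroup $C$ of order $p$. It has finite \'etale maps to $X$ given by $\pi(E,C)=E$ and $\pi^\op(E,C)=E/C$. On $\G_0\bbs\h$ these are $\tau\mapsto\tau$ and $\tau\mapsto p\tau$. They induce the inclusion $\G_0\subset\G$ and $\delta$, respectively. The pair $(E_q,\boldsymbol\mu_p)$ is a section $s$ of $\pi$ over $\Q(\!(q)\!)$, which analytically is the sheet of the identity coset. The $p$th power map of $\mathbb G_m$ induces an isomorphism
\begin{equation}
\label{eqn:tate}
\pi^\op\circ s=E_q/\boldsymbol\mu_p\cong E_{q^p}
\end{equation}
over $\Q(\!(q)\!)$ \cite[\S1.11]{katz}, and likewise over the punctured $q$-disk.

\begin{proof}
\emph{Betti.} For an object $V$ of any of the three kinds, set $V'=\pi_\ast(\pi^\op)^\ast V$. Since both maps are finite \'etale, this functor is exact and preserves regularity and admissibility. The universal isogeny gives $(\pi^\op)^\ast H\cong\pi^\ast H$, so that $(S^mH\otimes U)'\cong S^mH\otimes U'$. If $\G(N)$ acts trivially on $U$, then $\G(pN)$ acts trivially on $U'$, because it is normal in $\G$ and $\delta(\G(pN))\subseteq\G(N)$. So $V'$ is an object of the same kind as $V$.

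As a $\G$-module, $V'=\bigoplus_{x\in\G/\G_0}x\otimes V$ is induced from the action of $\G_0$ on $V$ through $\delta$. Let $i:V\to V'$ and $r:V'\to V$ be the inclusion and projection of the summand $1\otimes V$. Then $r\gamma i$ is $\delta(\gamma)$ when $\gamma\in\G_0$, and is zero otherwise. That is,
\begin{equation}
\label{eqn:coeff}
\theta[V;\lambda,v]=[V';\lambda r,iv].
\end{equation}
In particular, $\theta$ preserves $\cO$.

\emph{De~Rham and Hodge.} The section $s$ splits off the summand $1\otimes V$ of $V'$ over the punctured disk, formal or analytic. By (\ref{eqn:tate}), this summand is the pullback of $V$ along $q\mapsto q^p$. The pullback has the same fiber at $\partial/\partial q$ as $V$. Indeed, $q^{1/n}\mapsto q^{p/n}$ pulls back the logarithmic extension of $V$, with its Hodge bundles, to an extension with nilpotent residue and the same fiber at $0$. The operator $L$ is replaced by $pL$. This does not change the relative monodromy filtration. Nor does it change the comparison isomorphism, since $\exp(\tau\,pL)v$ is the pullback of $\exp(\tau L)v$.

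So $i$ and $r$ are defined over $\Qab$ when $V$ is a de~Rham object, and are morphisms of MHS when $V$ is a Hodge object. By (\ref{eqn:coeff}) and (dR), $\theta$ preserves $\cO(\cG^\DR)$. By (\ref{eqn:coeff}) and (H), the composite of $\theta$ with the coefficient map of any Hodge object is a morphism of MHS. As these coefficient maps are strict and their images exhaust $\cO$, $\theta$ is a morphism of MHS.

\emph{Galois.} By (\ref{eqn:tate}), the images of the $\Omega$-point $s$ under $\pi$ and $\pi^\op$ differ by the automorphism $q^r\mapsto q^{pr}$ of $\Omega$. This automorphism corresponds to $\tau\mapsto p\tau$, and it commutes with the Galois action on coefficients. So the inclusion and $\delta$ extend to Galois equivariant homomorphisms from $\G_0^\wedge=\pi_1^\et(Y_\Qbar,s)$ to $\G^\wedge$. By continuity, for $F\in\cO\otimes\Ql$, the function $\theta F$ on $\G^\wedge$ is $F\circ\delta$ on $\G_0^\wedge$ and zero elsewhere. Hence $\theta$ is Galois equivariant.
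\end{proof}

\begin{remark}
\label{rem:natural}
The theorem behind (H), whose proof is sketched in \cite{hain:modular}, can be replaced by the naturality of the MHS on relative completions. Let $\cO_Y$ be the analogue of $\cO$ for $Y$. Naturality and (\ref{eqn:tate}) make restriction and $\delta^\ast$ morphisms of MHS $\cO\to\cO_Y$. The characteristic function $u$ of $\G_0$ lies in $\cO(\SL_2(\Fp))$ and so has type $(0,0)$. Now $\theta$ takes values in the sub-MHS $u\cO$, on which restriction is injective, and $\theta$ followed by restriction is $\delta^\ast$. By strictness, $\theta$ is a morphism of MHS.
\end{remark}

\section{The Hecke action on $\Cl(\cG)$}
\label{sec:hecke}

It remains to pass from $\theta$ to $t_p$, and from $t_p$ to $\Tdual_p$. The first step is a sum over cosets, which we realize as a trace.

\begin{lemma}
\label{lem:trace}
The operators $t_p$ and $\chi_p$ are endomorphisms of the system $\Cl(\cG)$.
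\end{lemma}

\begin{proof}
The characteristic function of $\G_0$ is $u=\theta(1)$, so multiplication by $u$ is a morphism. Let $A$ be the kernel of the morphism
$$
\cO\to\cO\otimes\cO,\qquad a\mapsto(u\otimes1)(\Delta a-1\otimes a).
$$
It consists of the $a\in\cO$ with $a(\gamma x)=a(x)$ for all $\gamma\in\G_0$ and $x\in\G$. It contains all right translates of $u$, and is therefore the algebra of all functions on the finite set $\G_0\bs\G$. The sum of the values of $a\in A$ is the trace of multiplication by $a$ on $A$. This sum is thus a morphism
$$
\tr:A\to A^\vee\otimes A\to\Q(0).
$$

Suppose that $F\in\Cl(\cG)$. Then $\theta F$ is invariant under conjugation by $\G_0$, so $\kappa\theta F$ lies in $A\otimes\cO$. The lattices of index $p$ are the $x^{-1}\Lambda_0$ with $x\in\G_0\bs\G$. Such a lattice is preserved by $\alpha$ exactly when $x\alpha x^{-1}\in\G_0$, and $\alpha$ then acts on it by $\delta(x\alpha x^{-1})$. Hence
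$$
(t_pF)(\alpha)=\sum_{x\in\G_0\bs\G}(\theta F)(x\alpha x^{-1}),
\quad\text{that is,}\quad
t_p=(\tr\otimes\id)\circ\kappa\circ\theta.
$$
So $t_p$ is a morphism $\Cl(\cG)\to\cO$, and its values are class functions. It follows that multiplication by $t_p(1)$ is also a morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Only the two formulas remain to be proved. Fix $\alpha\in\G$ and a class function $F$, and let $\Lambda$ run over the lattices of index $p$. Since $\alpha^j$ preserves $\Lambda$ exactly when $d(\Lambda)$ divides $j$,
$$
(\psi^jt_p\psi^kF)(\alpha)=\sum_{d(\Lambda)\mid j}F(\alpha^{jk}|\Lambda).
$$
So, for each $m\ge1$,
$$
\sum_{jk=m}\mu(k)\,(\psi^jt_p\psi^kF)(\alpha)
=\sum_{d(\Lambda)\mid m}F(\alpha^m|\Lambda)\sum_{k\mid m/d(\Lambda)}\mu(k)
=\sum_{d(\Lambda)=m}F(\alpha^m|\Lambda).
$$
The right-hand side counts each orbit of length $m$ exactly $m$ times, and no orbit has length more than $p+1$. Dividing by $m$ and summing over $m\le p+1$ therefore gives $F(T_p\alpha)$, by (\ref{eqn:def}). The same computation with $\chi_p$ in place of $t_p$ replaces $F(\alpha^m|\Lambda)$ by $F(\alpha^m)$, and gives $F(\alpha+\ee_p\alpha)$.
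\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the endomorphisms of $\Z\blambda(\G)$ whose transposes restrict to endomorphisms of the system $\Cl(\cG)$. They form a ring. It contains every $T_p$ and $\ee_p$ by Theorem~\ref{thm:formula}, and hence every $T_N$ by Proposition~\ref{prop:relations}. Elements of $\Cl(\cG^B)$ are functions on $\blambda(\G)$. So the dual operators are unique, and they satisfy the transposes of the relations in Proposition~\ref{prop:relations}.
\end{proof}

\begin{example}
When $p=2$, the formula reads $\Tdual_2=t_2+\frac12[\psi^2,t_2]+\frac13[\psi^3,t_2]$. Applied to $F$ and evaluated at $\sigma$, the three terms are $F(\sigma^2)$, $F(\sigma)$ and $0$. This agrees with the value $T_2\sigma=\sigma^2+\sigma$ computed in \cite{hain:hecke}.
\end{example}

\begin{remark}
Hain also states the theorem as an action of a dual Hecke algebra $\widehat{\mathbb T}^\op$. This requires two further relations. First, generators attached to different primes must commute, which follows from $\ee_p=T_p^2-T_{p^2}$. Second, $\ee_p$ must be annihilated by $x(x^2-1)(x-p)$ for odd $p$, and by $x(x+1)(x-2)$ for $p=2$.

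To check the second, note that $\ee_p\alpha=p\alpha$ if $\alpha$ is scalar mod $p$. Otherwise $\alpha$ fixes $f\le2$ points of $\P^1(\Fp)$, with $f\le1$ when $p=2$. Its non-scalar powers generate the same matrix algebra mod $p$, and so have the same fixed points. All other orbits therefore have length equal to the order $m$ of $\alpha$ in $\mathrm{PSL}_2(\Fp)$. So $(\ee_p+1-f)\alpha$ is a multiple of $\alpha^m$, and is killed by $\ee_p-p$.
\end{remark}

\end{document}
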